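\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}

\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathcal T}
\newcommand{\mg}{\mathfrak m}
\newcommand{\Q}{\mathbb Q}
\newcommand{\La}{\Lambda}
\newcommand{\ot}{\otimes}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\hT}{\widehat T}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\htw}{\widehat{\mathrm{tw}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
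\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{$A_\infty$-algebras of projective varieties, algebraic series and Lefschetz motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every smooth and proper dg-algebra has a minimal $A_\infty$-model whose generating series is an algebraic function on matrices of every size. For a generator of the derived category of a smooth projective variety, we show that the generating series of a finite-dimensional model can be polynomial, or even rational, only if the rational Chow motive of the variety is a sum of Lefschetz motives.
\end{abstract}
\maketitle

\section*{Introduction}

Let $X$ be a smooth projective variety over a field $k$, and let $G$ be a classical generator of $D^b(X)$. The dg-algebra $\REnd(G)$ determines $D^b(X)$ (see \cite{BV}). It is quasi-isomorphic to various finite-dimensional $A_\infty$-algebras, which we call its {\it models}; the minimal ones live on the space $\Ext^*(G,G)$. The price of finite dimension is an infinite list of products $m_n$. Polishchuk \cite{P} wrote down this list for a complex elliptic curve and $G=\OO\oplus L$, where $\deg L=1$. His structure constants are derivatives of Eisenstein series. Infinitely many of them are nonzero, and their generating series is transcendental. However, one has much freedom in choosing both the generator and the model. This raises the question of which functions are really needed to write down all higher products of a variety.

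We give an upper and a lower bound, valid in every dimension. Collect the structure constants of a model into noncommutative power series. Our first result is that {\it algebraic functions always suffice}: every smooth and proper dg-algebra has a minimal model for which these series become algebraic functions on matrices of any size (Theorem \ref{alg-thm}). Our second result is that {\it rational series suffice only in very special cases}: if $k$ is algebraically closed and some generator of $D^b(X)$ has a model with rational generating series, minimal or not, then the rational Chow motive of $X$ is a sum of Lefschetz motives (Theorem \ref{rat-thm}). Thus, for a curve of positive genus, an abelian variety or a complex Calabi--Yau manifold, no choice of the generator and of the model leaves only finitely many nonzero products. In fact, for every large $N$ one of the products $m_n$ with $N<n<2N$ is nonzero (Corollary \ref{gap-cor}).

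The closest earlier results are the following. Over $\mathbb C$, harmonic theory gives models with convergent generating series (see \cite{Tu}, \cite{Toda}); the example of \cite{P} shows that these need not be algebraic. To\"en \cite{Toen} proved that a smooth and proper dg-algebra is determined by finitely many products, and Lekili and Perutz \cite{LP} made this explicit for the algebra of \cite{P}. Such statements do not describe the remaining products. On the other side, Orlov \cite{Orlov} related finite-dimensional {\it dg-algebras} to exceptional collections (see also \cite{Good}). His theorem contains the case of our second result in which $m_n=0$ for all $n\ge3$. It relies on the radical of an associative algebra, which is not available once $m_3\ne0$.

To construct algebraic models we start from the finiteness theorem of To\"en and Vaqui\'e \cite{TV} and split a homotopy idempotent by a finite procedure. Its first step is the mapping torus used by Mather \cite{Mather} for finitely dominated spaces; the relevance of this circle of ideas to dg-categories was shown by Efimov \cite{Ef}. To obstruct rational models we show that rationality separates the variables in the $\Hom$-complex between two families of objects. We then decompose the diagonal by an induction in the style of Bloch and Srinivas \cite{BS}.

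\section{Noncommutative series}

\subsection{Definitions}
Let $f=\sum_w f_ww\in k\langle\!\langle x_1,\ldots,x_r\rangle\!\rangle$, where $w$ runs over words. Recall that $f$ is {\it rational} if there are square matrices $\mu(x_i)$, a row $\lambda$ and a column $\gamma$ over $k$ such that
$$f_{x_{i_1}\cdots x_{i_n}}=\lambda\,\mu(x_{i_1})\cdots\mu(x_{i_n})\,\gamma.$$
By Sch\"utzenberger's theorem, these are the series obtained from polynomials by ring operations and inversion (see \cite{BR}, ch.~1).

For a finite set $Z$ of commuting variables let $k[Z]^h\subset k[[Z]]$ be the ring of algebraic power series, i.e., the henselization of $k[Z]$ at the origin. Algebraic power series are stable under substitution and differentiation, and satisfy the implicit function theorem. We say that $f$ is {\it algebraic} if for every $n$ the entries of $f(Z_1,\ldots,Z_r)$ lie in $k[Z]^h$, where $Z_i$ are generic $n\times n$ matrices. This is the only sense in which we use the word; it is less restrictive than algebraicity in the theory of context-free languages.

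A {\it model} of a dg-algebra $E$ is a finite-dimensional $\mathbb Z$-graded $A_\infty$-algebra $A$ quasi-isomorphic to $E$. We do not ask for a strict unit. A model is {\it minimal} if $m_1=0$. Given a homogeneous basis $a_1,\ldots,a_r$ of $A$, consider the generating series
$$\sum_{n\ge1}\ \sum_{i_1,\ldots,i_n}m_n(a_{i_1},\ldots,a_{i_n})\,x_{i_1}\cdots x_{i_n}.$$
We call $A$ {\it polynomial}, {\it rational} or {\it algebraic} if all $r$ coordinates of this series have the corresponding property. Thus, $A$ is polynomial if and only if $m_n=0$ for $n\gg0$.

One can also encode the products by maps $b_n:A[1]^{\ot n}\to A[1]$ of degree $1$, or by a derivation $Q$ of degree $1$, with $Q^2=0$, of the completed tensor algebra $\hT(V)$, where $V=A[1]^*$. Then $A_\infty$-morphisms correspond to dg-homomorphisms of these algebras in the opposite direction. All homomorphisms and derivations of completed tensor algebras are assumed to be continuous and to send generators to series without constant term. We call them algebraic if these series are algebraic. For homomorphisms $\alpha,\beta$, an {\it $(\alpha,\beta)$-derivation} of degree $i$ is a map $t$ of degree $i$ such that
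$$t(fg)=t(f)\beta(g)+(-1)^{i|f|}\alpha(f)t(g).$$
A {\it homotopy} between dg-homomorphisms $\alpha$ and $\beta$ is an $(\alpha,\beta)$-derivation $t$ of degree $-1$ with $Qt+tQ=\alpha-\beta$.

\subsection{Operations with algebraic series}

\begin{lem}\label{op-lem}
(i) Rational series are algebraic. If $f$ is rational and $g$ is rational (resp., algebraic), then the Hadamard product $\sum f_wg_ww$ is rational (resp., algebraic).

\noindent
(ii) If $f$ is algebraic and $g_1,\ldots,g_r$ are $l\times l$ matrices of algebraic series without constant terms, then the entries of $f(g_1,\ldots,g_r)$ are algebraic.

\noindent
(iii) If $\alpha$, $\beta$ and an $(\alpha,\beta)$-derivation $t$ are algebraic, then they take algebraic series to algebraic series.

\noindent
(iv) An algebraic $A_\infty$-algebra is quasi-isomorphic to a minimal algebraic one.
\end{lem}

\begin{proof}
(i) The value of the Hadamard product at $Z$ equals
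$$(\lambda\ot1)\,g\bigl(\mu(x_1)\ot Z_1,\ldots,\mu(x_r)\ot Z_r\bigr)\,(\gamma\ot1).$$
This settles the algebraic case. Taking $g=(1-\sum x_i)^{-1}$ we see that $f$ is algebraic. For rational $g$ take the tensor product of the two triples $(\lambda,\mu,\gamma)$.

(ii) To evaluate on matrices of size $n$, use algebraicity of $f$ in size $ln$.

(iii) For $\alpha$ and $\beta$ this is (ii). Let $\sigma(f)=(-1)^{i|f|}f$, where $i=\deg t$. Then
$$f\mapsto\begin{pmatrix}\alpha\sigma(f)&t(f)\\0&\beta(f)\end{pmatrix}$$
is a homomorphism, so (ii) applies again.

(iv) Choose a contraction $(\iota,p,\kappa)$ of the underlying complex onto its cohomology, and let $b_{\ge2}$ be the generating series of $(b_n)_{n\ge2}$. By the homotopy transfer formulas, the minimal model has the generating series $p\,b_{\ge2}(y(x))$, where $y(x)$ is the solution without constant term of
$$y=\iota(x)+\kappa\,b_{\ge2}(y).$$
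On matrices of a given size this is an algebraic system whose Jacobian in $y$ is the identity at the origin. Hence $y(x)$ is algebraic.
\end{proof}

The structure constants of $(m_n)$, $(b_n)$ and $Q$ differ by Koszul signs. These signs are computed by finite automata reading the word, so they are coefficients of rational series. By (i), our three classes of $A_\infty$-algebras do not depend on which description is used.

\begin{rem}
The model of \cite{P} is not algebraic. By Theorem 2.5.1 of {\it loc.\ cit.}, the coefficient of $\theta$ in $m_{2j+2}(\xi,\ldots,\xi,\theta,\eta,\theta)$ is $(-1)^j(\operatorname{Im}\tau/\pi)^{2j}e^*_{2j}$. Up to rescaling and finitely many terms, these numbers form the Laurent series of the Weierstrass zeta-function, which has infinitely many poles. For an algebraic model this series would be algebraic by (i).
\end{rem}

Next, let $R=\hT(V)$ have an algebraic differential $Q$. By a {\it free dg-bimodule} on a finite-dimensional graded space $W$ we mean $F=R\hot W\hot R$ with a continuous differential $d$ satisfying the Leibniz rule. We view $F$ as the part of $\hT(V\oplus W)$ linear in $W$, so it makes sense to ask that $d$, or a bimodule map, be algebraic. Let $F_{\ge l}$ be the part with at least $l$ letters from $V$. The {\it constant term} $\phi_0$ of a bimodule map $\phi$ is the induced map on $W=F/F_{\ge1}$.

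\begin{lem}\label{fit-lem}
(i) An algebraic bimodule endomorphism of $F$ of degree $0$ with invertible constant term has an algebraic inverse.

\noindent
(ii) Let $d$ be algebraic, and let $\phi$ be an algebraic endomorphism of degree $0$ commuting with $d$. Write $W=W_1\oplus W_0$, where $\phi_0$ is invertible on $W_1$ and nilpotent on $W_0$. Then there is an algebraic free dg-bimodule $F_1$ on $W_1$ with an algebraic chain map $F_1\to F$ whose constant term is the inclusion.
\end{lem}

\begin{proof}
Substitute generic $n\times n$ matrices $Z$ for the generators of $R$, and arbitrary $n\times n$ matrices for the basis of $W$. Then an endomorphism $\psi$ of degree $0$ gives a square matrix $\psi(Z)$ of size $n^2\dim W$ over $k[[Z]]$. The map $\psi\mapsto\psi(Z)$ is a continuous anti-homomorphism, and $\psi$ is algebraic if and only if all $\psi(Z)$ are defined over $k[Z]^h$. This proves (i).

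For (ii), note that modulo maps with values in $F_{\ge l}$ the algebra generated by $\phi$ is finite-dimensional. So it has a unique idempotent that separates the invertible part of $\phi$ from the nilpotent part. These idempotents converge to an idempotent $\pi$. It is a limit of polynomials in $\phi$, hence commutes with $d$.

By Hensel's lemma, the characteristic polynomial of $\phi(Z)$ is a product of two monic polynomials over $k[Z]^h$, one reducing to a power of the variable and the other having an invertible constant term. The projector defined by this factorization separates the invertible and nilpotent parts of $\phi(Z)$ modulo every power of the maximal ideal. Hence it equals $\pi(Z)$, so $\pi$ is algebraic.

Extend the projection $\pi_0$ onto $W_1$ to a bimodule map, and set $u=\pi\pi_0+(1-\pi)(1-\pi_0)$. Then $u$ is algebraic, $u_0=\id$ and $u\pi_0=\pi u$. Therefore the algebraic differential $u^{-1}du$ preserves $F_1=R\hot W_1\hot R$, and the restriction of $u$ is the required map.
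\end{proof}

\section{Algebraic $A_\infty$-models}

\subsection{General construction}
Our aim here is to show that homotopy idempotents of algebraic $A_\infty$-algebras have algebraic images.

Let $\alpha,\beta:R\to R'$ be algebraic dg-homomorphisms of completed tensor algebras with algebraic differentials, where $R=\hT(V)$. Consider the free $R'$-bimodule on $W=V[2]$, and let $\partial$ be the $(\alpha,\beta)$-derivation of degree $-2$ from $R$ to this bimodule that extends the identification of $V$ with $W$. The rule $d(\partial v)=\partial(Qv)$ for $v\in V$ implies that $d\partial=\partial Q$ on $R$, and so $d^2=0$. We denote the resulting algebraic dg-bimodule by $F(\alpha,\beta)$.

\begin{lem}\label{hom-lem}
If $\alpha'$ and $\beta'$ are connected to $\alpha$ and $\beta$ by algebraic homotopies, then there is an algebraic isomorphism of dg-bimodules $F(\alpha',\beta')\simeq F(\alpha,\beta)$ with constant term $\id_W$.
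\end{lem}

\begin{proof}
Let $N=F(\id_R,\id_R)$. Then $F(\alpha,\beta)$ is obtained from $N$ by extension of scalars, and we have the chain map $j:N\to F(\alpha,\beta)$, $j(awb)=\alpha(a)w\beta(b)$. Let $t$ be the homotopy between $\alpha'$ and $\alpha$. Put $\tau(awb)=t(a)w\beta(b)$ and $[d,\tau]=d\tau+\tau d$. For $a\in R$ and $y\in N$ we have
$$\tau(ay)=t(a)j(y)+(-1)^{|a|}\alpha'(a)\tau(y),$$
which gives
$$[d,\tau](ay)=(\alpha'-\alpha)(a)\,j(y)+\alpha'(a)\,[d,\tau](y).$$
Thus, the chain map $j+[d,\tau]$ is $\alpha'$-linear on the left and $\beta$-linear on the right. It induces a chain map $F(\alpha',\beta)\to F(\alpha,\beta)$ with $w\mapsto w+\tau(dw)$. The series $\tau(dw)$ has no constant term. It is obtained from $dw$ by substituting triangular $3\times3$ matrices, so it is algebraic. By Lemma \ref{fit-lem}(i), our map has an algebraic inverse.

For a homotopy $t$ between $\beta'$ and $\beta$ one uses in the same way the map $j-[d,\tau]$, where now $j:N\to F(\alpha,\beta')$ and $\tau(awb)=(-1)^{|a|+|w|}\alpha(a)w\,t(b)$.
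\end{proof}

\begin{prop}\label{idem-prop}
Let $A$ be an algebraic $A_\infty$-algebra, and let $R=\hT(V)$ be the corresponding dg-algebra. Suppose we have an algebraic dg-endomorphism $e$ of $R$ and an algebraic homotopy $h$ between $e^2$ and $e$. Let $H(e)$ be the induced idempotent on $H^*(A)$. Then there is an algebraic $A_\infty$-algebra $A'$ with an $A_\infty$-morphism $A'\to A$, such that the composition
$$H^*(A')\to H^*(A)\xrightarrow{H(e)}\operatorname{im}H(e)$$
is an isomorphism.
\end{prop}

\begin{proof}
Let $q$, $e_1$ and $h_1$ be the linear parts of $Q$, $e$ and $h$. Decompose the complex $(V,q)$ as $V_1\oplus V_0$, with $e_1$ invertible on $V_1$ and nilpotent on $V_0$. Then $H^*(V_1)$ is the image of the idempotent induced by $e_1$ on $H^*(V)$.

First, we form the mapping torus of $e$. Set $R'=\hT(V\oplus\overline V)$, where $\overline V=V[1]$. Let $s:R\to R'$ be the $(e,\id)$-derivation of degree $-1$ with $s(v)=\bar v$, and extend $Q$ by
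$$Q\bar v=e(v)-v-s(Qv).$$
Then $Qs+sQ=e-\id$ on $R$, since both sides are $(e,\id)$-derivations which agree on $V$. It follows that $Q^2=0$ on $R'$. Now $se$ and $h$ are two homotopies between the maps $e^2,e:R\to R'$. Hence
$$\theta=se-h$$
is an $(e^2,e)$-derivation with $Q\theta+\theta Q=0$. It factors as $\theta=\Theta\partial$, where $\Theta:F(e^2,e)\to R'$ is a bimodule map of degree $1$ satisfying $Q\Theta+\Theta d=0$. By Lemma \ref{op-lem}, all these maps are algebraic.

Next, we cut out a summand of $F(e^2,e)$. The composition $\partial e$ is an $(e^3,e^2)$-derivation with values in $F(e^2,e)$, commuting with the differentials. It defines an algebraic chain map $F(e^3,e^2)\to F(e^2,e)$ with constant term $e_1$. Lemma \ref{hom-lem}, applied to the homotopies $he$ and $h$, turns it into an endomorphism of $F(e^2,e)$ with the same constant term. So Lemma \ref{fit-lem} gives an algebraic free dg-bimodule $(F_1,d)$ on $W_1=V_1[2]$ and an algebraic chain map $u:F_1\to F(e^2,e)$. Put
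$$R''=\hT(V\oplus\overline V\oplus W_1),\qquad Qw=dw+\Theta u(w)\ \text{ for }w\in W_1.$$
On $F_1\subset R''$ we have $Q=d+\Theta u$, so $Q^2w=(\Theta d+Q\Theta)u(w)=0$. Let $A'$ be the algebraic $A_\infty$-algebra given by $R''$. The inclusion $R\subset R''$ gives a morphism $A'\to A$.

It remains to compute the linear part of $Q$ on $L=V\oplus\overline V\oplus W_1$. It is
$$v\mapsto qv,\qquad \bar v\mapsto(e_1-1)v-\overline{qv},\qquad \partial v\mapsto\partial(qv)+\overline{e_1v}-h_1v.$$
Consider the subcomplexes $V_1\subset V\oplus\overline V_0\subset L$. The two successive quotients are, up to shift, the cones of the isomorphisms $e_1-1$ of $V_0$ and $e_1$ of $V_1$. Hence $V_1\to L$ is a quasi-isomorphism. Dualizing, we get the assertion.
\end{proof}

\subsection{The case of a smooth and proper dg-algebra}\label{sp-sec}
A dg-algebra $E$ is {\it proper} if $\dim H^*(E)<\infty$, and {\it smooth} if it is perfect as a bimodule. We use the standard model structure on unital dg-algebras, in which fibrations are surjections, and the following theorem (\cite{TV}, Cor.~2.12 and 2.13; see also \cite{KKM}, Lemma 3.5): {\it if $E$ is smooth and proper, then the mapping space $\operatorname{Map}(E,-)$ commutes with filtered colimits of dg-algebras.}

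Fix a finite-dimensional graded space $M$ and set $\EE=\End(M)$, with zero differential. Let $\rho:B\to\EE$ be a dg-homomorphism, where $B$ is free as a graded algebra on a set of generators $\{y\}$. Let $R(B)$ be the (uncompleted) free algebra on the entries of generic elements $\delta,X_y\in\EE\ot R(B)$ of degrees $1$ and $|y|$. Define a homomorphism $\tilde\rho:B\to\EE\ot R(B)$ by $\tilde\rho(y)=\rho(y)+X_y$, and set
\begin{equation}\label{rep-eq}
Q\delta=-\delta^2,\qquad QX_y=\tilde\rho(dy)-[\delta,\tilde\rho(y)].
\end{equation}
Then $\tilde\rho$ intertwines $d$ with $Q+[\delta,-]$, which implies that $Q^2=0$. A dg-homomorphism $R(B)\to C$ is the same as a Maurer--Cartan element $\delta\in\EE\ot C$ together with a dg-homomorphism $B\to(\EE\ot C,d+[\delta,-])$. The pair $(0,\rho)$ gives an augmentation of $R(B)$, and so the shifted dual of the space of generators of $R(B)$ is an $A_\infty$-algebra $A(B)$. This construction, familiar from \cite{CNS}, is functorial for dg-homomorphisms over $\EE$. If $B$ has finitely many generators, then $A(B)$ is finite-dimensional and polynomial.

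\begin{thm}\label{alg-thm}
Let $E$ be a smooth and proper dg-algebra over a field, and let $M$ be a dg-module with $\dim H^*(M)<\infty$. Then $\REnd_E(M)$ has an algebraic minimal model. In particular, this holds for $E$ itself, and for $\REnd(G)$, where $G$ is any object of the bounded derived category of a smooth projective variety.
\end{thm}

\begin{proof}
Let $U(E)$ be the cobar construction of the bar construction of $E$, with $E$ viewed as a non-unital algebra. It is a semi-free resolution of $E^+=k\oplus E\simeq k\times E$, which is smooth and proper. Replace $M$ by its cohomology with the transferred $A_\infty$-module structure. This structure is a dg-homomorphism $\rho:U(E)\to\EE$. For $U(E)$ the formulas \eqref{rep-eq} are at most quadratic, and they identify $A(U(E))$ with the dg-algebra $\prod_{n\ge0}\Hom(E[1]^{\ot n}\ot M,M)$ of $A_\infty$-endomorphisms of $M$. This dg-algebra computes $\REnd_E(M)$.

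Let $B$ be obtained from $U(E)$ by adjoining finitely many pairs of free generators $y_j,dy_j$, with $\rho(y_j)$ running over a basis of $\EE$ and $\rho(dy_j)=0$. Then $B$ is still a semi-free resolution of $E^+$. The new generators of $R(B)$ form an acyclic quotient complex, so $A(B)\to A(U(E))$ is a quasi-isomorphism.

The algebra $B$ is the filtered union of dg-subalgebras generated by finitely many of its generators, including all $y_j$ and $dy_j$. These subalgebras surject onto $\EE$, so they are fibrant as dg-algebras over $\EE$. Mapping spaces over $\EE$ are homotopy fibers of maps between ordinary mapping spaces, so the theorem quoted above applies to them as well. Hence for one of these subalgebras $r:B_0\hookrightarrow B$ there is a dg-homomorphism $i:B\to B_0$ over $\EE$, such that $ri$ is homotopic to the identity over $\EE$.

Let $I$ be the $3$-dimensional algebra of cochains on a segment. A dg-homomorphism to $C\ot I$ is the same as two dg-homomorphisms to $C$ and a homotopy between them. The fiber product $(B\ot I)\times_{\EE\ot I}\EE$ is a path object for $B$ over $\EE$. Since $B$ is cofibrant and fibrant, $ri$ and $\id$ are connected by a map $B\to B\ot I$ which becomes constant in $\EE\ot I$. Composing it with $\tilde\rho\ot\id_I$ and using the universal property of $R(B)$, with the element $\delta\ot1$, we get a map $R(B)\to R(B)\ot I$. This is a homotopy $t$ between $R(r)R(i)$ and $\id$, with values in the augmentation ideal. In particular, the composition
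$$A(B)\xrightarrow{r^*}A(B_0)\xrightarrow{i^*}A(B)$$
is the identity on cohomology.

Now $e=R(i)R(r)$ is an endomorphism of $R(B_0)$, and $h=R(i)\,t\,R(r)$ is a homotopy between $e^2$ and $e$. Both are given by polynomials, so Proposition \ref{idem-prop} applies to $A(B_0)$ and gives an algebraic $A_\infty$-algebra $A'$. Since $H(e)=H(r^*)H(i^*)$, the composition $A'\to A(B_0)\to A(B)$ is a quasi-isomorphism. We conclude by Lemma \ref{op-lem}(iv).

For the last assertion, take the free module over $E^{op}$, and recall that $D^b(X)$ is the perfect derived category of a smooth and proper dg-algebra (see \cite{BV}, \cite{TV}).
\end{proof}

\begin{rems}
1. The proof produces all $m_n$ at once from finitely many polynomials, namely $Q$, $e$ and $h$. Apart from substitutions and inversions, it uses one lifting of an idempotent and one implicit function.

\noindent
2. By Lemma \ref{op-lem}, for any elements $a_1,\ldots,a_l$ of an algebraic model the series
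$$\sum m_{n_1+\cdots+n_l}\bigl((a_1)^{n_1},\ldots,(a_l)^{n_l}\bigr)\,t_1^{n_1}\cdots t_l^{n_l}$$
is an ordinary algebraic function; here $(a)^n$ stands for $n$ copies of $a$. Thus, the Eisenstein series in \cite{P} can be removed by an $A_\infty$-isomorphism, leaving Taylor coefficients of algebraic functions. We do not claim that this can be done while preserving the cyclic symmetry of that model.

\noindent
3. In characteristic zero the theorem covers perfect complexes on singular proper schemes, since these embed into smooth and proper dg-categories \cite{KL}.
\end{rems}

\section{Rational $A_\infty$-models}

From now on $k$ is algebraically closed.

\subsection{Obstruction I: formal part}
Let $A$ be a model of a dg-algebra $E$, and let $A^+$ be obtained from $A$ by adjoining a strict unit. Let $\La$ be a commutative $k$-algebra. A {\it twisted complex} over $\La$ is a pair $(M,\delta)$, where $M$ is a graded $k$-vector space with a finite ordered homogeneous basis, and $\delta\in\End(M)\ot A^+\ot\La$ is a strictly triangular element of degree $1$ satisfying the Maurer--Cartan equation $\sum b_n(\delta,\ldots,\delta)=0$. Twisted complexes form a $\La$-linear $A_\infty$-category $\tw(\La)$ with
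\begin{equation}\label{hom-eq}
\hom\bigl((M,\delta),(M',\delta')\bigr)=\Hom(M,M')\ot A^+\ot\La.
\end{equation}
Its products are obtained by inserting the elements $\delta$ in all possible ways (see \cite{Keller}, sec.~7).

A perfect module over $A^+\ot\La$ is given by a pair $P=(C,\pi)$, where $C\in\tw(\La)$ and $\pi\in H^0\hom(C,C)$ is an idempotent. Let $P'=(C',\pi')$ be such a pair over another algebra $\La'$. We denote by
$$\HH(P,P')\in\Perf(\La\ot\La')$$
the summand cut out by $\pi$ and $\pi'$ in the complex $\hom(C,C')$, computed in $\tw(\La\ot\La')$. Since $A^+$ is quasi-isomorphic to $k\times E$, perfect modules over $E\ot\La$ form a full subcategory, and for them $\HH(P,P')$ is the usual $\RHom$ over $E\ot\La\ot\La'$.

Now let $(\OO,\mg)$ be a ring of formal power series over $k$ in finitely many variables. We enlarge $\tw(\OO)$ to an $A_\infty$-category $\htw(\OO)$ by requiring $\delta$ to be strictly triangular only modulo $\mg$. All the sums involved converge $\mg$-adically.

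\begin{lem}\label{lift-lem}
Let $P=(C,\pi)$ be a perfect module over $A^+\ot\OO$ whose reduction modulo $\mg$ is isomorphic to a twisted complex $T_0=(M,\delta_0)$. Then $\pi$ has an image $T$ in the category $H^0\htw(\OO)$.
\end{lem}

\begin{proof}
The underlying complex of $P$ is perfect over $\OO$. By homotopy transfer, we can represent $P$ by an $\OO$-linear $A_\infty$-module $N$ which is free of finite rank over $\OO$. For such modules, morphisms in the derived category are homotopy classes of $A_\infty$-morphisms. Hence $N$ is the homotopy retract of the module represented by $C$ that corresponds to $\pi$.

By inserting the elements $\delta$, we extend these modules, morphisms and homotopies to $\htw(\OO)$; here $N(M',\delta')=\Hom(M',N)$ as an $\OO$-module. Thus, the functor $H^0N(-)$ on $H^0\htw(\OO)$ is the image of $\pi$ acting on $H^0\hom(-,C)$. By the Yoneda lemma, it suffices to show that this functor is representable.

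Let $p_0\in(N/\mg N)(T_0)$ be a cycle giving the isomorphism of $T_0$ with the reduction of $P$. Consider the square-zero extension
$$\mathfrak g=\bigl(\End(M)\ot A^+\ot\OO\bigr)\oplus\Hom(M,N)[-1]$$
of an $A_\infty$-algebra by a one-sided module. For a lifting $z=(\delta,p)\in\mathfrak g^1$ of $z_0=(\delta_0,p_0)$ put $c(z)=\sum b_n(z,\ldots,z)$. The equation $c(z)=0$ says that $T=(M,\delta)$ is an object of $\htw(\OO)$ and that $p$ is a cycle in $N(T)$.

The complex $\mathfrak g/\mg\mathfrak g$ with the twisted differential $b_1^{z_0}$ is acyclic, being a shifted cone of the quasi-isomorphism $\hom(T_0,T_0)\to(N/\mg N)(T_0)$. Suppose that $c(z)\in\mg^l\mathfrak g$, where $l\ge1$. The $A_\infty$-identities give $b_1^z(c(z))=0$, so $c(z)\equiv b_1^{z_0}(y)$ modulo $\mg^{l+1}$ for some $y\in\mg^l\mathfrak g^1$. Then $c(z-y)\in\mg^{l+1}\mathfrak g$. Passing to the limit, we find a solution of $c(z)=0$.

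For every $T'\in\htw(\OO)$ the cycle $p$ gives a map $\hom(T',T)\to N(T')$ of bounded complexes of finite free $\OO$-modules. It is a quasi-isomorphism modulo $\mg$, hence a quasi-isomorphism. So $T$ represents $H^0N(-)$.
\end{proof}

If $\OO'$ is a second ring of power series, then the $\hom$-complex between objects of $\htw(\OO)$ and $\htw(\OO')$ is a priori defined only over the completion $\OO\hot\OO'$. Rationality allows us to avoid this completion.

\begin{lem}\label{sep-lem}
Assume that $A$ is rational. Let $P$ and $P'$ be perfect modules over $A^+\ot\OO$ and $A^+\ot\OO'$, both satisfying the assumption of Lemma \ref{lift-lem}. Then $\HH(P,P')$ is isomorphic to a bounded complex of finite {\rm free} modules over $\OO\ot_k\OO'$.
\end{lem}

\begin{proof}
Write $P=(C,\pi)$ and $P'=(C',\pi')$, and let $T$ and $T'$ be the images of $\pi$ and $\pi'$. Consider the full subcategory of $\htw(\OO\hot\OO')$ on the objects $C,T,C',T'$. We claim that its structure constants lie in the subring $\La=\OO\ot\OO'$.

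Let $M$ be the sum of the four underlying graded spaces. The generating series of $\End(M)\ot A^+$ are Hadamard products of those of $A^+$, of Koszul signs, and of the series describing products of matrix units. Hence each coordinate of $b_n(z_1,\ldots,z_n)$ in this algebra has the form $\lambda\mu(z_1)\cdots\mu(z_n)\gamma$, where $\mu$ is linear and contains the standard representation of $\End(M)$ as a tensor factor. In particular, $\mu(\delta)$ is topologically nilpotent for each of our four Maurer--Cartan elements. Therefore the corresponding coordinate of a twisted product equals
$$\lambda\,(1-\mu(\delta_0))^{-1}\mu(z_1)\,(1-\mu(\delta_1))^{-1}\cdots\mu(z_n)\,(1-\mu(\delta_n))^{-1}\gamma,$$
where each $\delta_i$ is one of these four elements. Every inverse here is a matrix over $\OO$ or over $\OO'$. This proves the claim.

We obtain a $\La$-linear $A_\infty$-category $\TT$ with four objects and with morphisms \eqref{hom-eq}. Its subcategories on $\{C,T\}$ and $\{C',T'\}$ come from $\OO$ and $\OO'$ by extension of scalars. So $T$ and $T'$ are still the images of $\pi$ and $\pi'$ in $H^0\TT$. Its subcategory on $\{C,C'\}$ is a full subcategory of $\tw(\La)$. Hence $\HH(P,P')\simeq\hom_\TT(T,T')$, which is finite and free by \eqref{hom-eq}.
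\end{proof}

\subsection{Obstruction II: $K$-theoretic part}
We write $K(Y)=K_0(Y)\ot\Q$.

\begin{prop}\label{gen-prop}
Suppose that $E$ has a rational model. Let $S$ and $S'$ be smooth connected affine varieties, and let $P$ and $P'$ be perfect modules over $E\ot k[S]$ and $E\ot k[S']$. Then there are dense open subsets $S_0\subset S$ and $S'_0\subset S'$ such that the class of $\HH(P,P')$ in $K(S_0\times S'_0)$ is a multiple of the class of the structure sheaf.
\end{prop}

\begin{proof}
Choose closed points $s\in S$ and $s'\in S'$. Add to $P=(C,\pi)$ the constant family with fiber $P_s[1]$, and do the same for $P'$. This changes $[\HH(P,P')]$ by classes pulled back from $S$ and $S'$, which do not affect the assertion. The new fiber $P_s\oplus P_s[1]$ is the cone of the endomorphism $1-\pi_s$ of $C_s$, so it is a twisted complex. The same holds at $s'$.

Let $\OO$ and $\OO'$ be the completed local rings at $s$ and $s'$. By Lemma \ref{sep-lem}, for some integer $l$ the class $c=[\HH(P,P')]-l$ vanishes in $K_0(\OO\ot\OO')$. Since $K_0$ commutes with filtered colimits, $c$ vanishes in $K_0(\La\ot\La')$ for some finitely generated subalgebras $k[S]\subset\La\subset\OO$ and $k[S']\subset\La'\subset\OO'$.

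The algebra $\La\ot_{k[S]}k(S)$ is nonzero and finitely generated over $k(S)$, so it maps to a finite extension $L$ of $k(S)$. Choose $L'$ in the same way. Then $c$ vanishes in $K_0(L\ot L')$. But $L\ot L'$ is a free module of finite positive rank over $k(S)\ot k(S')$. By the projection formula, $c$ is a torsion element of
$$K_0\bigl(k(S)\ot k(S')\bigr)=\varinjlim K_0(S_0\times S'_0).\qedhere$$
\end{proof}

\subsection{Obstruction III: conclusion}
Let $X$ be a smooth projective variety, and let $\CC\subset D^b(X)$ be an admissible subcategory. By \cite{Kuz}, the projection onto $\CC$ along its left orthogonal is given by a kernel $\Pi\in D^b(X\times X)$, and the semiorthogonal decomposition extends to $D^b(S\times X)$ for every smooth variety $S$. If $\CC=D^b(X)$, then $\Pi$ is the structure sheaf $\OO_\Delta$ of the diagonal.

\begin{thm}\label{rat-thm}
Suppose that $\REnd(G)$ has a rational model, for some generator $G$ of $\CC$. For example, it may have a model with finitely many nonzero products. Then $[\Pi]$ lies in the image of $K(X)\ot K(X)\to K(X\times X)$.

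In particular, if $\CC=D^b(X)$, then the Chow motive of $X$ with rational coefficients is a direct sum of powers of the Lefschetz motive. For $k=\mathbb C$ this implies that $H^{p,q}(X)=0$ for all $p\ne q$.
\end{thm}

\begin{proof}
We regard elements of $K(S\times S')$, for smooth projective varieties $S$ and $S'$, as correspondences from $S$ to $S'$, composed as Fourier--Mukai kernels. Let $J_d$ be the ideal spanned by the correspondences that factor through smooth projective varieties of dimension $\le d$. We claim that for connected $S$ and $S'$ of dimension $\le d$, where $d\ge1$, and for all $\alpha\in K(X\times S)$ and $\beta\in K(S'\times X)$, one has
\begin{equation}\label{drop-eq}
\alpha\circ[\Pi]\circ\beta\in J_{d-1}.
\end{equation}

We can assume that $\alpha$ and $\beta$ are classes of complexes. View $\alpha^\vee$ and $\beta$ as families of objects of $D^b(X)$, and let $P$ and $P'$ be their projections to $\CC$. Over affine open subsets of $S$ and $S'$ these are families of perfect modules over $E=\REnd(G)$. The kernel $\alpha\circ\Pi\circ\beta$ is the relative $\RHom$ from $\alpha^\vee$ to $P'$. By semiorthogonality, it is isomorphic to $\HH(P,P')$.

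By Proposition \ref{gen-prop} and the localization sequence, its class is a sum of a multiple of $[\OO_{S'\times S}]$ and of classes coming from $G_0(Y'\times S)_\Q$ and $G_0(S'\times Y)_\Q$, where $Y\subset S$ and $Y'\subset S'$ are closed subsets of dimension $\le d-1$. The first term factors through a point. By \cite{dJ}, there is a surjective map $\widetilde Y\to Y$ from a disjoint union of smooth projective varieties of dimension $\le d-1$. Push-forward along a proper surjective map is surjective on $G_0\ot\Q$. Hence a class supported on $S'\times Y$ is pushed forward from $S'\times\widetilde Y$, and so it factors through $\widetilde Y$. The same applies to $Y'$. This proves \eqref{drop-eq}.

Clearly, $[\Pi]\in J_{\dim X}$. Suppose that $[\Pi]\in J_d$ with $d\ge1$, and write $[\Pi]=\sum_i\beta_i\circ\alpha_i$, where the $i$th term factors through a connected variety of dimension $\le d$. Since $[\Pi]$ is idempotent, \eqref{drop-eq} gives
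$$[\Pi]=[\Pi]^3=\sum_{i,j}\beta_i\circ(\alpha_i\circ[\Pi]\circ\beta_j)\circ\alpha_j\in J_{d-1}.$$
By induction, $[\Pi]\in J_0$, which is the first assertion.

If $\CC=D^b(X)$, we apply the Chern character and take the component of codimension $\dim X$. This expresses the cycle $[\Delta]$ as a sum of external products in $CH^*(X\times X)_\Q$. Hence the motive of $X$ is a direct summand of a sum of powers of the Lefschetz motive $\mathbb L$. Since $\End(\mathbb L^i)=\Q$ and $\Hom(\mathbb L^i,\mathbb L^j)=0$ for $i\ne j$, it is itself such a sum.
\end{proof}

\begin{rems}
1. If $D^b(X)$ has a full exceptional collection, then every $\REnd(G)$ has a model with $m_n=0$ for $n\ge3$ (see \cite{Orlov}). By \cite{Ef} and \cite{Orlov}, the same is true whenever $[\OO_\Delta]$ is a sum of external products in the {\it integral} group $K_0(X\times X)$. So our necessary condition differs from a sufficient one only by torsion. We have not closed this gap. For instance, we do not know whether an Enriques surface has a polynomial model.

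\noindent
2. The proof of Theorem \ref{alg-thm} shows that $\REnd(G)$ is always a homotopy retract of a polynomial $A_\infty$-algebra. Thus, Proposition \ref{idem-prop} becomes false if ``algebraic'' is replaced by ``polynomial'' or by ``rational''.
\end{rems}

\subsection{Nonvanishing of higher products}
We finish with two applications. The proof of the first one includes a version of To\"en's finite determinacy argument \cite{Toen}.

\begin{cor}\label{gap-cor}
Let $X$ be a smooth projective variety whose rational Chow motive is not a sum of powers of $\mathbb L$. Let $A$ be any model of $\REnd(G)$, where $G$ is a generator of $D^b(X)$. Then for every sufficiently large $N$ there is $n$ with $N<n<2N$ and $m_n\ne0$.
\end{cor}

\begin{proof}
Let $U(A)$ be the cobar construction of the bar construction of $A$. Let $U_N(A)$ be the subalgebra generated by the bar words of length $\le N$; it depends only on $m_1,\ldots,m_N$. Recall that the inclusion of complexes $A^+\subset U(A)$ is a quasi-isomorphism.

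Apply the theorem quoted in Section \ref{sp-sec} to augmented dg-algebras. For large $N$ we get an augmented map $\sigma:U(A)\to U_N(A)$ whose composition with the inclusion into $U(A)$ is homotopic to the identity. Since $H^*(A^+)$ is finite-dimensional, for all large $N$ the map $\sigma$ and the inclusion $A^+\subset U_N(A)$ agree on $H^*(A^+)$. So if $A'$ is another $A_\infty$-structure on the same space, with the same $m_1,\ldots,m_N$, then
$$U(A)\xrightarrow{\sigma}U_N(A)=U_N(A')\subset U(A')$$
is a quasi-isomorphism. Hence $A'$ is also a model of $\REnd(G)$.

Suppose now that $m_n=0$ for $N<n<2N$, and define $A'$ by replacing all $m_n$ with $n>N$ by zero. The $A_\infty$-identities with fewer than $2N$ inputs do not change. In the identities with at least $2N$ inputs every term involves a product of arity greater than $N$, so they hold as well. Thus, $A'$ is a polynomial model, contrary to Theorem \ref{rat-thm}.
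\end{proof}

Proposition \ref{gen-prop} does not require $E$ to be smooth. For curves this leads to a complete answer, whatever the singularities.

\begin{cor}
Let $C$ be a reduced projective curve, and let $G$ be a generator of $\Perf(C)$. The following conditions are equivalent:

\noindent
(i) $\REnd(G)$ is quasi-isomorphic to a finite-dimensional dg-algebra;

\noindent
(ii) $\REnd(G)$ has a polynomial model;

\noindent
(iii) $\REnd(G)$ has a rational model;

\noindent
(iv) all irreducible components of $C$ are rational curves.
\end{cor}

\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are clear. Assume (iii). Let $S$ be a connected affine open subset of the smooth locus of $C$, and let $\overline S$ be its smooth completion. The structure sheaves of the points of $S$ form a family $P$ of perfect complexes on $C$, and $\HH(P,P)=\Delta_*T_S[-1]$. Applying Proposition \ref{gen-prop} and taking determinants, we find that for some $l>0$ the divisor $l\Delta$ on $\overline S\times\overline S$ is linearly equivalent to a combination of fibers of the two projections. Hence multiplication by $l$ annihilates the Jacobian of $\overline S$, so $\overline S$ has genus zero.

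Assume (iv). Burban, Drozd and Gavran \cite{BDG} construct a fully faithful derived functor from $\Perf(C)$ to the perfect derived category of a finite-dimensional algebra. So $\REnd(G)$ is quasi-isomorphic to the endomorphism dg-algebra of a bounded complex of finite-dimensional projective modules. This gives (i).
\end{proof}

In particular, in the family of Weierstrass cubics, whose smooth members are the curves of \cite{P}, the higher products can be reduced to a finite number exactly when the discriminant vanishes.

\begin{thebibliography}{99}

\bibitem{BR} J.~Berstel, C.~Reutenauer, {\it Noncommutative rational series with applications}, Cambridge Univ. Press, 2011.

\bibitem{BS} S.~Bloch, V.~Srinivas, {\it Remarks on correspondences and algebraic cycles}, Amer. J. Math. 105 (1983), 1235--1253.

\bibitem{BV} A.~Bondal, M.~Van den Bergh, {\it Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. 3 (2003), 1--36.

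\bibitem{BDG} I.~Burban, Yu.~Drozd, V.~Gavran, {\it Singular curves and quasi-hereditary algebras}, Int. Math. Res. Not. 2017, no.~3.

\bibitem{CNS} B.~Chantraine, L.~Ng, S.~Sivek, {\it Representations, sheaves, and Legendrian $(2,m)$ torus links}, J. London Math. Soc. 100 (2019).

\bibitem{Ef} A.~Efimov, {\it Wall finiteness obstruction for DG categories}, preprint.

\bibitem{Good} I.~Goodbody, {\it Additive invariants of finite-dimensional DG-algebras}, arXiv:2610.26302.

\bibitem{dJ} A.~J.~de Jong, {\it Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996), 51--93.

\bibitem{KKM} D.~Kaledin, A.~Konovalov, K.~Magidson, {\it Spectral algebras and non-commutative Hodge-to-de Rham degeneration}, arXiv:1906.09518.

\bibitem{Keller} B.~Keller, {\it Introduction to $A$-infinity algebras and modules}, Homology Homotopy Appl. 3 (2001), 1--35.

\bibitem{Kuz} A.~Kuznetsov, {\it Base change for semiorthogonal decompositions}, Compos. Math. 147 (2011), 852--876.

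\bibitem{KL} A.~Kuznetsov, V.~Lunts, {\it Categorical resolutions of irrational singularities}, Int. Math. Res. Not. 2015, no.~13.

\bibitem{LP} Y.~Lekili, T.~Perutz, {\it Fukaya categories of the torus and Dehn surgery}, arXiv:1102.3160.

\bibitem{Mather} M.~Mather, {\it Counting homotopy types of manifolds}, Topology 4 (1965), 93--94.

\bibitem{Orlov} D.~Orlov, {\it Finite-dimensional differential graded algebras and their geometric realizations}, Adv. Math. 366 (2020), arXiv:1907.08162.

\bibitem{P} A.~Polishchuk, {\it $A_\infty$-algebra of an elliptic curve and Eisenstein series}, arXiv:0911.2814.

\bibitem{Toda} Y.~Toda, {\it Moduli stacks of semistable sheaves and representations of Ext-quivers}, Geom. Topol. 22 (2018).

\bibitem{Toen} B.~To\"en, {\it Finitude homotopique des dg-alg\`ebres propres et lisses}, arXiv:math/0609762.

\bibitem{TV} B.~To\"en, M.~Vaqui\'e, {\it Moduli of objects in dg-categories}, Ann. Sci. \'Ecole Norm. Sup. 40 (2007), 387--444.

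\bibitem{Tu} J.~Tu, {\it Homotopy L-infinity spaces}, preprint, 2014.

\end{thebibliography}

\end{document}
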